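\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sandpile groups with their pairings: the exact range]{The Exact Range of Universality for Sandpile Groups of Random Graphs with their Pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $q$, Hodges proved that the Sylow $p$-subgroup of the sandpile group of $G(n,q)$, together with its duality pairing, converges to the distribution predicted by Clancy, Leake, and Payne. We determine exactly which sequences $q=q(n)$ have this property. For $q\leq1/2$ it holds if and only if $nq\to\infty$, so it persists far below the connectivity threshold. Near $q=1$ there is a sharp threshold, which depends on $n$ modulo $p$. The result holds jointly for finitely many primes, and it is new even for the $p$-rank. The proof does not use moments. We show that harmonic functions on the graph are equidistributed, and deduce that changing a bounded number of random edges produces the cokernel of a nearly Haar-random symmetric matrix.
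\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The sandpile group $S_\Gamma$ of a finite graph $\Gamma$ is the torsion subgroup of the cokernel of its Laplacian. When $\Gamma$ is connected, its order is the number of spanning trees. It carries a canonical duality pairing $\delta_\Gamma$, that is, a perfect symmetric pairing with values in $\Q/\Z$ \cite{BL}. Let $P$ be a finite nonempty set of primes. Write $S_{\Gamma,P}$ for the sum of the Sylow $p$-subgroups with $p\in P$, and $\delta_{\Gamma,P}$ for the restricted pairing. Clancy, Leake, and Payne \cite{CLP} predicted that for an Erd\H{o}s--R\'enyi graph $\Gamma\in G(n,q)$, this pair has the limiting distribution
\[
\mu_P(G,\delta)=\frac{\prod_{p\in P}\prod_{i\geq1}(1-p^{1-2i})}{|G|\,|\Aut(G,\delta)|},
\]
where $G$ is a finite abelian $P$-group and $\delta$ is a duality pairing on $G$. For fixed $0<q<1$, Wood \cite{Wood} proved the prediction for the groups, and Hodges \cite[Theorem 1.1 and Corollary 10.5]{Hodges} proved it with the pairings. The question of what happens when $q$ varies with $n$ was raised in \cite[Section 1.2]{CKLPW}. In this paper we find all sequences $q(n)$ for which the prediction is correct.

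\begin{theorem}\label{simple}
Let $\Gamma\in G(n,q)$, where $nq\to\infty$ and $n(1-q)-\log n\to\infty$. For every $P$ and every finite abelian $P$-group $G$ with duality pairing $\delta$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\Prob\big((S_{\Gamma,P},\delta_{\Gamma,P})\simeq(G,\delta)\big)=\mu_P(G,\delta).
\end{equation}
\end{theorem}

The first hypothesis is necessary, and the second is necessary when $n$ runs through multiples of a prime in $P$. For other residues of $n$ the range is larger. To describe it, let $\lambda\in\F_p$. A \emph{$\lambda$-tree} is a finite tree together with a nonzero vector $x$ over $\F_p$, such that $x$ is an eigenvector of the Laplacian of the tree with eigenvalue $\lambda$, and every edge meets $\supp x$. Let $a_p(\lambda)$ be the least size of the support in a $\lambda$-tree. Let $b_p(\lambda)$ be the greatest number of edges in a $\lambda$-tree whose support has that size. Both numbers exist (Section \ref{patterns}). Put
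\[
\tau_p(n)=\frac{\log n+b_p(\lambda)\log\log n}{a_p(\lambda)},\qquad\text{where }\lambda=n\bmod p.
\]
A single vertex, a path with values $1,0,-1$, and an edge with values $1,-1$ give
\[
\tau_p(n)=\begin{cases}\log n&\text{if }n\equiv0\pmod p,\\ \frac12\log n+\log\log n&\text{if }n\equiv1\pmod p,\\ \frac12\log n+\frac12\log\log n&\text{if }n\equiv2\pmod p\text{ and }p\text{ is odd}.\end{cases}
\]

\begin{theorem}\label{main}
Let $q=q(n)$ be any sequence in $[0,1]$, and let $\Gamma\in G(n,q)$. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{limit} holds for every finite abelian $P$-group $G$ with duality pairing $\delta$.
\item For each $p\in P$, the $p$-rank of $S_\Gamma$ converges in distribution to the $p$-rank of a $\mu_P$-random group.
\item We have $nq\to\infty$, and $n(1-q)-\tau_p(n)\to\infty$ for each $p\in P$.
\end{enumerate}
\end{theorem}

Since $\tau_p(n)\leq\log n$ for large $n$, Theorem \ref{simple} is a special case. Under (3), with probability tending to $1$, only the largest component of $\Gamma$ contributes to $S_{\Gamma,P}$. So \eqref{limit} also holds for the sandpile group of the giant component. We do not identify the limits that arise when (3) fails, for example when $q=c/n$ with $c>1$, and we do not prove a rate of convergence.

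\subsection{Earlier work on random graphs}
The closest result is due to Jung, Lee, and Yu \cite[Theorem 1.7]{JLY}. They obtain the distribution of the group, without its pairing, when $\min(q,1-q)\geq c\log n/n$ for a constant $c>1$. They retain the free part of the group when $\Gamma$ is disconnected, and observe that $\log n/n$ is then a threshold. We follow \cite{CKLPW,Hodges} in studying the torsion, for which connectivity turns out to be irrelevant. Theorem \ref{main} also gives the exact answer under their convention. Indeed, the free part vanishes with probability tending to $1$ if and only if $nq-\log n\to\infty$ \cite[Chapter 7]{Bol}, so this condition simply replaces $nq\to\infty$ in (3).

In other directions, M\'esz\'aros \cite{Mes} found the distribution of the groups for random regular graphs, and Nguyen and Wood \cite{NW} treated statistics of dense random graphs that involve all primes at once.

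\subsection{Connections to random matrices}
Clancy, Kaplan, Leake, Payne, and Wood \cite{CKLPW} showed that $\mu_{\{p\}}$ is the limit for cokernels of Haar-random symmetric matrices over $\Z_p$. This is the only result on random cokernels that we use. Shen \cite{Shen} reproved Hodges's theorem for symmetric matrices with independent balanced entries, with explicit error bounds. His proof exposes one row and column at a time, building on ideas of Maples and on \cite{FJSS}. We also compare directly with the Haar model, but in a different way, since the Laplacian has a dependent diagonal and may be very sparse. That small subgraphs govern the kernels of sparse matrices is a familiar principle; see \cite{GKSS} for adjacency matrices over $\Q$.

\subsection{Our methods}
Below the connectivity threshold, the moments used in \cite{Wood,Hodges,JLY} diverge because of the small components. We avoid them by a three-step argument.

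First, we show that a nonconstant function on the giant component that is harmonic modulo $m$, except at two prescribed vertices, is equidistributed. A harmonic function on a finite tree is constant, so an exception with small support needs a cycle or a prescribed vertex nearby. This is why $nq\to\infty$ suffices. For functions with large support we use Wood's notion of a code \cite{Wood}. Equidistribution of kernel vectors is also central in \cite{Mes}.

Second, we bound the $p$-rank. If it were large, then both adding and deleting a random edge would usually lower the corank of the Laplacian. These operations are inverse to each other, so this is impossible.

Third, we change $k$ random edges. This does not affect the limiting distribution of the graph. The new group and pairing are determined by a matrix of bounded size, built from values of the Green's function. Equidistribution and a Cauchy--Schwarz decoupling, in the spirit of \cite{CTV}, show that this matrix is essentially Haar-random.

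\subsection{Outline of the paper}
Section \ref{background} collects preliminaries. Sections \ref{small} and \ref{large} prove equidistribution, and Section \ref{rank} bounds the $p$-rank. In Section \ref{haar} we prove that (3) implies (1), and in Section \ref{sharp} that (2) implies (3). The implication from (1) to (2) holds because pointwise convergence to a probability measure on a countable set implies convergence in total variation.

\section{Background}\label{background}
\subsection{Cokernels and pairings}\label{cok}
For a nonsingular symmetric matrix $N$ over $\Z$ or $\Z_p$, let $\Cok N$ be its cokernel with the pairing $(x,y)\mapsto x^\top N^{-1}y$, taken in $\Q/\Z$ or $\Q_p/\Z_p$. A statement $\Cok N\simeq(G,\delta)$ includes the assertion that $N$ is nonsingular. The $p$-part of $\Cok N$ for an integral matrix is obtained by passing to $\Z_p$. Over $\Z_p$, the isomorphism class of $\Cok N$ is invariant under congruence $N\mapsto Q^\top NQ$ with $Q$ invertible. We use three further facts over $\Z_p$.

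\begin{enumerate}
\item[(F1)] If $N=\left(\begin{smallmatrix}A&B\\B^\top&C\end{smallmatrix}\right)$ with $A$ invertible over $\Z_p$, then $N$ is congruent to $A\oplus(C-B^\top A^{-1}B)$. Hence $\Cok N\simeq\Cok(C-B^\top A^{-1}B)$.
\item[(F2)] $N$ is congruent to $N_1\oplus N_0$, with $N_1$ invertible and $N_0\equiv0\pmod p$. To see this, choose a basis whose last vectors reduce to a basis of the kernel modulo $p$, and apply (F1).
\item[(F3)] If $p^jG=0$, then whether $\Cok N\simeq(G,\delta)$ depends only on $N$ modulo $p^{2j+1}$. Indeed, suppose $p^jN^{-1}$ is integral and $N'=N+p^{2j+1}E$. Then $N'=N(I+p^{2j+1}N^{-1}E)$ has the same column space as $N$, and $N^{-1}-N'^{-1}=p^{2j+1}N^{-1}EN'^{-1}$ is integral.
\end{enumerate}

Write $\mu_p=\mu_{\{p\}}$, so that $\mu_P=\prod_{p\in P}\mu_p$. Let $\mu_{p,k}$ be the law of $\Cok N$ for a Haar-random symmetric $k\times k$ matrix $N$ over $\Z_p$.

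\begin{lemma}[{\cite[Theorem 2 and Proposition 7]{CKLPW}}]\label{ckl}
The measure $\mu_p$ is a probability measure, and $\mu_{p,k}(G,\delta)\to\mu_p(G,\delta)$ as $k\to\infty$ for every $(G,\delta)$.
\end{lemma}

There are at most $4p^{r(k-r)}$ subspaces of dimension $r$ in $\F_p^k$. Each lies in the kernel of a uniform symmetric matrix with probability $p^{-rk+r(r-1)/2}$. Therefore
\begin{equation}\label{tail}
\mu_p(p\text{-rank}\geq r)\leq4p^{-r(r+1)/2}.
\end{equation}

\subsection{Sandpile groups}
Let $\Gamma$ have vertex set $V=\{1,\dots,n\}$. Its Laplacian $L=L_\Gamma$ acts on functions from $V$ to an abelian group by $(Lx)_v=\sum_{u\sim v}(x_v-x_u)$. The opposite sign is used in \cite{Hodges}; this negates the pairing, which preserves $\mu_P$. We call $x$ \emph{harmonic at $v$} if $(Lx)_v=0$, and \emph{harmonic} if this holds at every vertex. Removing leaves one at a time shows that a harmonic function on a finite tree is constant.

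The pair $(S_\Gamma,\delta_\Gamma)$ is the orthogonal sum, over the components of $\Gamma$, of $\Cok M$. Here $M$ is the \emph{reduced Laplacian} of the component, obtained by deleting the row and column of one vertex. In particular, the $p$-rank of $S_\Gamma$ is
\begin{equation}\label{prank}
\rho_p(\Gamma)=\dim_{\F_p}\ker L-\#\{\text{components of }\Gamma\}.
\end{equation}
If $\Gamma^c$ is the complement of $\Gamma$ and $\one$ is the all-ones vector, then
\begin{equation}\label{complement}
L_\Gamma x=nx-\Big(\sum_vx_v\Big)\one-L_{\Gamma^c}x.
\end{equation}

\subsection{Random graphs}
We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$.'' For $\Gamma\in G(n,q)$, let
\[
s=\min(q,1-q),\qquad d=ns,\qquad\Lambda=\begin{cases}\Gamma&\text{if }q\leq1/2,\\ \Gamma^c&\text{if }q>1/2.\end{cases}
\]
Thus $\Lambda\in G(n,s)$. Let $V_0$ be the vertex set of a largest component of $\Gamma$.

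If $\xi$ is the indicator of an edge and $\omega\neq1$ is an $m$th root of unity, then $|1-\omega|\geq4/m$ and $|\E\omega^\xi|^2=1-q(1-q)|1-\omega|^2$. Hence, as in \cite[Lemma 4.2]{Wood},
\begin{equation}\label{fourier}
|\E\omega^\xi|\leq\exp(-s/m^2).
\end{equation}

\begin{lemma}\label{mixing}
Suppose $d\to\infty$. Let $\Psi$ be $\Gamma$ or $\Gamma^c$, with edge probability $w$. Whp $\Psi$ has $(1+o(1))wn^2$ ordered edges, and a uniformly random ordered edge $(u,v)$ satisfies
\[
\E\,\phi(u)\psi(v)=\Big(\frac1n\sum_{y\in V}\phi(y)\Big)\Big(\frac1n\sum_{y\in V}\psi(y)\Big)+o(1),
\]
uniformly over complex functions $\phi,\psi$ bounded by $1$. Moreover, whp $|V_0|=n-o(n)$.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1/3$. For $X,Y\subset V$, the number of ordered edges from $X$ to $Y$ has mean $w|X||Y|+O(wn)$. By Bernstein's inequality, it deviates from its mean by more than $\epsilon wn^2$ with probability at most $2\exp(-c\epsilon^2wn^2)=o(4^{-n})$, for an absolute $c>0$. A union bound gives the claim for indicator functions. The general case follows because a function with values in $[0,1]$ is an average of indicators. Finally, if $|V_0|\leq(1-\epsilon)n$, then some union $X$ of components has $\epsilon n\leq|X|\leq(1-\epsilon)n$. No edge leaves $X$, contrary to what we just proved.
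\end{proof}

\subsection{Patterns and $\lambda$-trees}\label{patterns}
A \emph{pattern} $(F,A)$ is a connected graph $F$ with a nonempty set $A$ of vertices that meets every edge. An \emph{occurrence} of it in $\Lambda$ is an injection $\varphi:V(F)\to V$ such that the edges of $\Lambda$ meeting $\varphi(A)$ are exactly the images of the edges of $F$. Suppose $F$ has $b$ edges, $|A|=a$, and $d=O(\log n)$. Then a given injection is an occurrence with probability
\begin{equation}\label{occ}
s^b(1-s)^{an+O(1)}=(1+o(1))s^be^{-ad}.
\end{equation}

A $\lambda$-tree is a pattern with $A=\supp x$. Each vertex outside $A$ has all its neighbors in $A$, and their values sum to zero, so it has degree at least $2$. If there are $z$ such vertices, then $2z\leq b=a+z-1$, and so $b\leq2a-2$. Thus there are finitely many $\lambda$-trees of each support size. The star with center value $\lambda-1$ and $\lambda-1$ leaves of value $-1$ is a $\lambda$-tree for $2\leq\lambda<p$. Together with the examples in Section \ref{intro}, this shows that $a_p(\lambda)\leq p$ for every $\lambda$.

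Let $n\equiv\lambda\pmod p$, $a=a_p(\lambda)$, and $b=b_p(\lambda)$. The function $nd^be^{-ad}$ is decreasing for large $d$. At $d=\tau_p(n)+C$, with $C$ fixed, it tends to $a^{-b}e^{-aC}$. So, for $d\to\infty$,
\begin{equation}\label{threshold}
\begin{aligned}
&nd^be^{-ad}\to0&&\text{if }d-\tau_p(n)\to\infty,\\
&\liminf nd^be^{-ad}>0&&\text{if }d-\tau_p(n)\text{ is bounded above.}
\end{aligned}
\end{equation}

\section{Equidistribution I: Functions with small support}\label{small}
From here through Section \ref{haar}, we assume condition (3) of Theorem \ref{main}. By passing to subsequences, we may assume that $n$ is constant modulo each $p\in P$, and that either $q\leq1/2$ for all $n$ or $q>1/2$ for all $n$. We have $d\to\infty$. If $q>1/2$, then also $d\geq(\log n)/p$ for $p\in P$ and large $n$. Let $T=\{1,2\}\subset V$.

\begin{proposition}\label{sparse}
For each $p\in P$ there is $\eta>0$ such that the following holds whp. Every $x:V\to\F_p$ that is harmonic outside $T$ and has $|\supp x|\leq\eta n$ is constant on each component of $\Gamma$.
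\end{proposition}

Fix $p$, and choose $0<\eta\leq1/4$ with $\eta\log(ep/\eta)\leq1/16$. Put $c_p=1/(16p^2)$ and $a_0=ne^{-c_pd}$. We first exclude supports of size at least $a_0$.

\begin{lemma}\label{medium}
Whp no $x:V\to\F_p$ with $a_0\leq|\supp x|\leq\eta n$ is harmonic outside $T$.
\end{lemma}
\begin{proof}
Fix $x$ with support $A$ of size $a$ in this range, and let $\xi_{uv}$ denote the edge indicators of $\Gamma$. For $v\notin A\cup T$, harmonicity at $v$ says that $\sum_{u\in A}\xi_{uv}x_u=0$. These events are independent, and there are at least $n/2$ of them. By Fourier inversion and \eqref{fourier}, each has probability at most
\[
\frac1p+\Big(1-\frac1p\Big)e^{-as/p^2}\leq1-\frac14\min\Big(1,\frac{as}{p^2}\Big).
\]
So all of them hold with probability at most $\max(e^{-n/8},e^{-2c_pad})$. The number of $x$ with support of size $a$ is at most
\[
(epn/a)^a\leq\min\big(e^{n/16},(ep\,e^{c_pd})^a\big).
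\]
The total probability is therefore at most $ne^{-n/16}+\sum_{a\geq1}(ep\,e^{-c_pd})^a=o(1)$.
\end{proof}

If $a_0<1$, this proves the proposition. For the rest of the section, assume $a_0\geq1$, so that $d=O(\log n)$. For nonempty $A\subset V$, let $\Lambda_A$ be the graph formed by $A$, the edges of $\Lambda$ that meet $A$, and the endpoints of those edges. Call $A$ \emph{closed} if $\Lambda_A$ is connected and every vertex of $\Lambda_A$ outside $A\cup T$ has at least two $\Lambda$-neighbors in $A$.

\begin{lemma}\label{closed}
Whp, for every closed set $A$ with $|A|\leq a_0$, the graph $\Lambda_A$ is a tree disjoint from $T$. If $q>1/2$, then whp all such sets also have $|A|\leq8p$.
\end{lemma}
\begin{proof}
Let $a=|A|$, and let $t$ be the number of vertices of $\Lambda_A$. If $t>4a$, then at least $2a$ vertices outside $A$ have two neighbors each in $A$. The probability that this happens for some $A$ of size $a\leq a_0$ is at most
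\[
\binom na\binom n{2a}\Big(\frac{a^2s^2}2\Big)^{2a}\leq\Big(\frac{e^3d^4a}{16n}\Big)^a\leq\big(2d^4e^{-c_pd}\big)^a.
\]
The sum over $a\geq1$ is $o(1)$.

Now suppose $t\leq4a$, so that $t\leq n/2$ for large $n$. We choose the vertex set of $\Lambda_A$, its subset $A$, and a spanning tree on that vertex set. The expected number of such choices with the tree present in $\Lambda$ is at most
\[
\Big(\frac{en}t\Big)^t2^t\,t^{t-2}s^{t-1}=\frac{n(2ed)^t}{t^2d}.
\]
Requiring one more edge inside the vertex set multiplies this bound by at most $t^2s$. Requiring the vertex set to meet $T$ multiplies it by at most $2t/n$. In either case the result is at most $(2ed)^t$ for large $d$.

There must also be no edge from $A$ to the other $n-t$ vertices. This event is independent of the edges just considered, and has probability at most $e^{-ad/2}$. For large $d$ and all $a\geq1$,
\[
\sum_{t\leq4a}(2ed)^te^{-ad/2}\leq e^{-ad/4}.
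\]
So the expected number of closed sets with $|A|=a$ and $t\leq4a$ is at most $ne^{-ad/4}$. The expected number for which $\Lambda_A$ contains a cycle or meets $T$ is at most $2e^{-ad/4}$. Summing the second bound over $a\geq1$ proves the first claim. When $q>1/2$, we have $d\geq(\log n)/p$, and summing the first bound over $a>8p$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Assume the conclusions of the two lemmas. Let $x$ be harmonic outside $T$, with support $A$ satisfying $1\leq|A|\leq a_0$. Put $\lambda=0$ if $q\leq1/2$, and $\lambda=n\bmod p$ if $q>1/2$. We claim that
\begin{equation}\label{eigen}
(L_\Lambda x)_v=\lambda x_v\qquad\text{for all }v\notin T.
\end{equation}
For $q\leq1/2$, this is the hypothesis on $x$. For $q>1/2$, we have $a_0\leq n^{1-c_p/p}$, and whp all degrees in $\Lambda$ are at most $\log^2n$. Hence some vertex lies neither in $\Lambda_A$ nor in $T$. Evaluating \eqref{complement} at that vertex gives $\sum_vx_v=0$, and then \eqref{complement} gives \eqref{eigen}.

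By \eqref{eigen}, no vertex outside $A\cup T$ has exactly one $\Lambda$-neighbor in $A$. So each component of $\Lambda_A$ has the form $\Lambda_{A'}$ with $A'$ closed, and is therefore a tree disjoint from $T$. The function $x$ vanishes at both ends of every edge of $\Lambda$ outside $\Lambda_A$. Thus \eqref{eigen} says that each of these trees, with the restriction of $x$, is a $\lambda$-tree.

If $q\leq1/2$, then $x$ is harmonic on each tree, and hence constant on it. So $x$ takes equal values at the two ends of every edge of $\Gamma$, as required.

If $q>1/2$, then we have found an occurrence of one of the finitely many $\lambda$-trees with support size at most $8p$. By \eqref{occ}, a $\lambda$-tree with support size $a'$ and $b'$ edges has $O(nd^{b'}e^{-a'd})$ occurrences in expectation. Write $a=a_p(\lambda)$ and $b=b_p(\lambda)$. Either $a'>a$, or $a'=a$ and $b'\leq b$. In both cases the expectation is $O(nd^be^{-ad})$, which is $o(1)$ by \eqref{threshold}. So whp no such $x$ exists.
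\end{proof}

\section{Equidistribution II: Codes}\label{large}
Fix a positive integer $m$ whose set of prime divisors is $P$, and let $\zeta=\exp(2\pi i/m)$. Let $\Pi$ be the set of ordered edges of $\Lambda^c$, and put $\Pi(v)=\{u:(u,v)\in\Pi\}$.

\begin{definition}
A pair $\{v,v'\}$ of distinct vertices is \emph{$\epsilon$-good} if every nonconstant $x:V_0\to\Z/m\Z$ that is harmonic on $V_0\setminus\{v,v'\}$ satisfies
\[
\Big|\sum_{u\in U\cap V_0}\zeta^{x_u}\Big|\leq\epsilon n\qquad\text{for both }U=V\text{ and }U=\Pi(v)\cap\Pi(v').
\]
\end{definition}

\begin{proposition}\label{good}
For each $\epsilon>0$, whp the pair $T$ is $\epsilon$-good.
\end{proposition}
\begin{proof}
Choose $\eta$ so that Proposition \ref{sparse} holds for all $p\in P$. Let $H$ be a nonzero subgroup of $\Z/m\Z$. Adapting Wood's terminology, we call $x\in H^V$ a \emph{code} if, for every nontrivial character $\chi$ of $H$ and every complex number $z$, more than $\eta n$ vertices $u$ have $\chi(x_u)\neq z$.

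Let $x$ be as in the definition of a good pair. Subtract a constant so that $x$ vanishes at some vertex of $V_0$, and extend it by zero to $V$. The result is harmonic outside $T$. Let $H\neq0$ be the subgroup generated by its values. On the event of Proposition \ref{sparse}, $x$ is a code in $H^V$. Otherwise, replacing $\chi$ by a power, we would find a character of prime order $p\in P$ such that $\chi\circ x$ is constant off at most $\eta n$ vertices. Regard $\chi\circ x$ as an $\F_p$-valued function and subtract this constant. Proposition \ref{sparse} shows that $\chi\circ x$ is constant on $V_0$. Then $\chi$ is trivial on all values of $x$, a contradiction.

Since whp $|V\setminus V_0|=o(n)$, it now suffices to prove the following for each $H$ and each of the two sets $U$: whp no code $x\in H^V$ that is harmonic outside $T$ satisfies
\begin{equation}\label{biased}
\Big|\sum_{u\in U}\zeta^{x_u}\Big|>\epsilon n/2.
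\end{equation}
Condition on the edges that meet $T$. This determines $U$. The mean of $\zeta^h$ over $h\in H$ is zero, so by Hoeffding's inequality at most $4|H|^ne^{-\epsilon^2n/16}$ elements of $H^V$ satisfy \eqref{biased}.

Choose $0<\gamma<\eta$ with $\gamma m\log m<\epsilon^2/32$, and fix a code $x$. Form a set $Y\subset V\setminus T$ as follows. For each $h\in H$, take $\lceil\gamma n\rceil$ of the vertices outside $T$ at which $x$ equals $h$, or all of them if there are fewer. Then $|Y|\leq m\lceil\gamma n\rceil$. For large $n$, every nontrivial $\chi$, and every $z$, at least $\gamma n$ vertices $u\in Y$ have $\chi(x_u)\neq z$.

Condition further on all edges except those between $Y$ and $V\setminus(Y\cup T)$. For $v\notin Y\cup T$, harmonicity at $v$ says that $\sum_{u\in Y}\xi_{uv}(x_v-x_u)$ equals a prescribed element of $H$. These events are independent. By Fourier inversion on $H$ and \eqref{fourier}, each has probability at most $|H|^{-1}+e^{-\gamma d/m^2}=|H|^{-1}+o(1)$. So $x$ is harmonic outside $T$ with probability at most
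\[
\big(|H|^{-1}+o(1)\big)^{n-m\lceil\gamma n\rceil-2}\leq|H|^{-n}\exp\big((\gamma m\log m+o(1))n\big).
\]
Summing over the codes that satisfy \eqref{biased} gives at most $4\exp(-(\epsilon^2/32-o(1))n)=o(1)$.
\end{proof}

\begin{corollary}\label{typical}
Whp the following hold.
\begin{enumerate}
\item All but $o(n^2)$ pairs of vertices are $o(1)$-good.
\item For $p\in P$, every nonconstant harmonic $x:V_0\to\F_p$ has $\sum_{u\in V_0}\exp(2\pi ix_u/p)=o(n)$.
\item The components of $\Gamma$ other than $V_0$ contribute nothing to $S_{\Gamma,P}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Proposition \ref{good}, symmetry, and Markov's inequality. For (2), apply the goodness of any one pair to $(m/p)x$. For (3), a harmonic $\F_p$-valued function on another component extends by zero to a harmonic function with support of size $o(n)$. It is constant on that component by Proposition \ref{sparse}, so \eqref{prank} shows that the component has $p$-rank zero.
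\end{proof}

Call $\Gamma$ \emph{typical} if it satisfies the conclusions of Lemma \ref{mixing} and Corollary \ref{typical}. Here the relative errors are bounded by one fixed sequence, which tends to zero slowly enough that $\Gamma$ is typical whp. All error terms below are uniform over typical graphs.

\section{Changing edges and bounding the rank}\label{rank}
Let $\Gamma^{(k)}$ be the graph obtained from $\Gamma$ by adding $k$ uniformly random new edges to $\Lambda$. (On the negligible event that there is no room to do so, define it arbitrarily.) Adding $uv$ to $\Lambda$ changes $L_\Gamma$ by $\kappa ww^\top$. Here $w=\one_u-\one_v$ is a difference of indicator vectors, $\kappa=1$ if $q\leq1/2$, and $\kappa=-1$ otherwise.

\begin{lemma}\label{shift}
For fixed $k$, the total variation distance between the laws of $\Gamma^{(k)}$ and $\Gamma$ is $o(1)$.
\end{lemma}
\begin{proof}
Both graphs are uniform given their numbers of edges. It therefore suffices to compare a binomial distribution with its translate by $k$. By unimodality, the distance between these is at most $k$ times the largest point mass. This tends to zero because the variance $\binom n2q(1-q)$ tends to infinity.
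\end{proof}

\begin{proposition}\label{tight}
For $p\in P$ and fixed $R$, we have $\Prob(\rho_p(\Gamma)\geq R)\leq2p^{2-R}+o(1)$.
\end{proposition}
\begin{proof}
Say that a graph \emph{separates} $(u,v)$ if it has a harmonic $\F_p$-valued function $x$ with $x_u\neq x_v$. Fix a typical $\Gamma$, and let $K$ be the kernel of $L$ over $\F_p$. Let $(u,v)$ be a uniform ordered edge of $\Lambda$, or of $\Lambda^c$. In either case, orthogonality of characters and Lemma \ref{mixing} give
\begin{align}
\Prob(\Gamma\text{ does not separate }(u,v))&=\frac1{|K|}\sum_{x\in K}\E\exp\big(2\pi i(x_u-x_v)/p\big)\notag\\
&=\frac1{|K|}\sum_{x\in K}\Big|\frac1n\sum_{y\in V}\exp(2\pi ix_y/p)\Big|^2+o(1)\notag\\
&=p^{-\rho_p(\Gamma)}+o(1).\label{nosep}
\end{align}
The last step uses Corollary \ref{typical}: the proportion of $x\in K$ that are constant on $V_0$ is $p^{-\rho_p(\Gamma)}$, and every other $x$ contributes $o(1)$.

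Now let $\Gamma$ be random, let $\Gamma'=\Gamma^{(1)}$, and let $(u,v)$ be the changed pair, randomly ordered. Given $\Gamma$, this pair is a uniform ordered edge of $\Lambda^c$. Given $\Gamma'$, it is a uniform ordered edge of $\Lambda+uv$. By Lemma \ref{shift}, both graphs are typical whp, so \eqref{nosep} applies to both.

The graphs $\Gamma$ and $\Gamma'$ cannot both separate $(u,v)$. For if $L_\Gamma x=0$ and $L_{\Gamma'}x'=0$, then
\[
0=x^\top(L_{\Gamma'}-L_\Gamma)x'=\kappa(x_u-x_v)(x'_u-x'_v).
\]
Also $\rho_p(\Gamma')\geq\rho_p(\Gamma)-2$ by \eqref{prank}. So if $\rho_p(\Gamma)\geq R$, then one of the two graphs has $p$-rank at least $R-2$ and fails to separate $(u,v)$. By \eqref{nosep}, this has probability at most $2p^{2-R}+o(1)$.
\end{proof}

\section{Comparison with Haar-random matrices}\label{haar}
We begin with an algebraic statement: a large random border erases the cokernel of the matrix to which it is attached.

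\begin{lemma}\label{border}
Let $k>r$. Let $M_0\equiv0\pmod p$ be a symmetric $r\times r$ matrix over $\Z_p$, and let $B$ be an $r\times k$ matrix of rank $r$ modulo $p$. Let $X$ be a Haar-random symmetric $k\times k$ matrix. If $p=2$, condition on the diagonal of $X$ being congruent to a given row vector $D\in\F_2^k$ that is not in the row space of $B$ modulo $2$. Then the law of
\[
\Cok\begin{pmatrix}M_0&B\\B^\top&X\end{pmatrix}
\]
is within $2^{r-k}$ of $\mu_{p,k-r}$ in total variation.
\end{lemma}
\begin{proof}
For $p=2$, the condition on $X$ says that $y^\top Xy\equiv Dy\pmod2$ for all $y$. So replacing $X$ by $Q^\top XQ$, with $Q\in\GL_k(\Z_p)$, gives a matrix with the same kind of law, where $D$ is replaced by $DQ$. We may therefore assume that $B=(I_r\ \ 0)$. For $p=2$, the vector $D''$ formed by the last $k-r$ entries of $D$ is then nonzero.

Split $X$ into blocks $X_{ij}$ according to $k=r+(k-r)$. The matrix $\left(\begin{smallmatrix}M_0&I\\I&X_{11}\end{smallmatrix}\right)$ is invertible, and its inverse is $\left(\begin{smallmatrix}-X_{11}&I\\I&0\end{smallmatrix}\right)$ modulo $p$. Let $Z\equiv0\pmod p$ be the lower right block of this inverse. By (F1), our cokernel is $\Cok(X_{22}-X_{12}^\top ZX_{12})$. Given $X_{11}$ and $X_{12}$, the matrix here is a translate of $X_{22}$ by a symmetric matrix divisible by $p$. It therefore has the law of $X_{22}$. This proves the lemma for odd $p$.

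For $p=2$, the group $\GL_{k-r}(\Z_2)$ acts transitively on nonzero vectors modulo $2$. So the law of $\Cok X_{22}$ is the same for all $D''\neq0$. It is thus the law for a Haar-random matrix conditioned to have an odd diagonal entry, and that event has probability $1-2^{r-k}$.
\end{proof}

Now fix $(G,\delta)$ and integers $k>R\geq1$. Choose $j$ with $p^jG_p=0$ for all $p\in P$, and put $\nu=2j+1$ and $m=\prod_{p\in P}p^\nu$. Fix a graph $\Gamma$ that is typical for this $m$ and has $\rho_p=\rho_p(\Gamma)\leq R$ for all $p\in P$.

Choose a vertex $o\in V_0$, and let $M$ be the reduced Laplacian indexed by $V_0\setminus\{o\}$. Write $\mathbf e_v$ for the standard basis vectors, and set $\mathbf e_o=0$. For $p\in P$, use (F2) to choose $Q_p$ invertible over $\Z_p$ with
\[
Q_p^\top MQ_p=M_{1,p}\oplus M_{0,p},
\]
where $M_{1,p}$ is invertible and $M_{0,p}\equiv0\pmod p$ has size $\rho_p$. Write $Q_p^\top\mathbf e_v=(\alpha_p(v),\beta_p(v))$ in the same decomposition. Define a symmetric \emph{Green's function} $g:V_0\times V_0\to\Z/m\Z$ by
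\[
g(u,v)\equiv\alpha_p(u)^\top M_{1,p}^{-1}\alpha_p(v)\pmod{p^\nu}\qquad(p\in P).
\]
The \emph{type} of $v$ consists of $g(v,v)$ and the vectors $\beta_p(v)\bmod p^\nu$. There are at most $m^{R+1}$ types.

If $v$ and $v'$ have the same type, then on $V_0$ we have
\begin{equation}\label{green}
L\big(g(\cdot,v)-g(\cdot,v')\big)=\one_v-\one_{v'}.
\end{equation}
Indeed, modulo $p^\nu$ the function in parentheses vanishes at $o$, and elsewhere it is the vector $x=Q_p\big(M_{1,p}^{-1}(\alpha_p(v)-\alpha_p(v')),\,0\big)$. Since $\beta_p(v)\equiv\beta_p(v')$, we get $Q_p^\top Mx\equiv Q_p^\top(\mathbf e_v-\mathbf e_{v'})$. This proves \eqref{green} away from $o$. It also holds at $o$, because both sides sum to zero over $V_0$.

Let $\Pi_0=\Pi\cap(V_0\times V_0)$, so that $|\Pi_0|=(1-o(1))|\Pi|\geq(1/2-o(1))n^2$. Let $(u_1,v_1),\dots,(u_k,v_k)$ be independent uniform elements of $\Pi_0$. We may couple these so that, with probability $1-o(1)$, they are the $k$ pairs changed in forming $\Gamma^{(k)}$. Write $(z_1,\dots,z_{2k})=(u_1,v_1,\dots,u_k,v_k)$.

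\begin{lemma}\label{uniform}
Up to an error $o(1)$ in total variation, the values $g(z_i,z_l)$ for $i<l$ are independent and uniform in $\Z/m\Z$, and are independent of the types of $z_1,\dots,z_{2k}$.
\end{lemma}
\begin{proof}
The numbers of types and of characters are bounded. So it suffices to show that
\[
\E\Big[\one\{z_1,\dots,z_{2k}\text{ have prescribed types}\}\prod_{i<l}\zeta^{c_{il}g(z_i,z_l)}\Big]=o(1)
\]
whenever the coefficients $c_{il}\in\Z/m\Z$ are not all zero. Up to a factor of at most $3^k$, we may instead average over independent uniform vertices of $V_0$, with the extra weight $\prod_h\one_\Pi(u_h,v_h)$.

Choose $i<l$ with $c=c_{il}\neq0$, and fix all variables other than $u=z_i$ and $v=z_l$. What remains has the form
\[
J=\E_{u,v}\,\phi(u)\psi(v)f(u,v)\zeta^{cg(u,v)}.
\]
Here $|\phi|,|\psi|\leq1$, and $\psi$ is supported on a single type. The function $f$ is $\one_\Pi$ if $(z_i,z_l)$ is one of the pairs $(u_h,v_h)$, and is $1$ otherwise. By Cauchy--Schwarz in $u$,
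\[
|J|^2\leq\E_{v,v'}\,|\psi(v)\psi(v')|\,\Big|\E_u\,f(u,v)f(u,v')\zeta^{c(g(u,v)-g(u,v'))}\Big|.
\]
Let $v\neq v'$ have the same type. By \eqref{green}, the function $c(g(\cdot,v)-g(\cdot,v'))$ is harmonic off $\{v,v'\}$. It is nonconstant, because its Laplacian at $v$ is $c\neq0$. So the inner average is $o(1)$ whenever $\{v,v'\}$ is $o(1)$-good. Corollary \ref{typical}(1) now gives $J=o(1)$.
\end{proof}

Let $B_p$ be the $\rho_p\times k$ matrix with columns $\beta_p(u_i)-\beta_p(v_i)$. If $2\in P$, let $D\in\F_2^k$ have entries $D_i=1+g(u_i,u_i)+g(v_i,v_i)$. Both $D$ and $B_p\bmod p^\nu$ are determined by the types.

\begin{lemma}\label{fullrank}
With probability at least $1-(|P|+1)2^{R-k}-o(1)$, each $B_p$ has rank $\rho_p$ modulo $p$ and, if $2\in P$, the vector $D$ is not in the row space of $B_2$ modulo $2$.
\end{lemma}
\begin{proof}
For $y\in\F_p^{\rho_p}$, let $x_y(v)=y^\top\beta_p(v)\in\F_p$. This function vanishes at $o$. Elsewhere it is the vector $Q_p(0,y)$, which lies in the kernel of $M$ modulo $p$. So for $y\neq0$ it is a nonconstant harmonic function on $V_0$. Apply Lemma \ref{mixing} and Corollary \ref{typical}(2) to its nonzero multiples. We obtain $\Prob(x_y(u_i)=x_y(v_i))=1/p+o(1)$, and hence $\Prob(y^\top B_p\equiv0)=p^{-k}+o(1)$. There are at most $p^R$ choices of $y$, and $p^{R-k}\leq2^{R-k}$.

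For $p=2$ and any $y$, put $h(v)=g(v,v)+x_y(v)\in\F_2$. The $i$th entries of $D$ and $y^\top B_2$ agree exactly when $h(u_i)\neq h(v_i)$. By Lemma \ref{mixing}, this has probability
\[
\frac12-\frac12\Big(\frac1n\sum_{v\in V_0}(-1)^{h(v)}\Big)^2+o(1)\leq\frac12+o(1).
\]
A union bound over $y$ completes the proof.
\end{proof}

\begin{proof}[Proof that (3) implies (1) in Theorem \ref{main}]
Keep the notation above, and let $W$ be the matrix with columns $\mathbf e_{u_i}-\mathbf e_{v_i}$. Changing the $k$ pairs turns $M$ into $M'=M+\kappa WW^\top$. We apply (F1) in two ways to
\[
\begin{pmatrix}M&W\\W^\top&-\kappa I\end{pmatrix}
\]
over $\Z_p$. Eliminating the block $-\kappa I$ leaves $M'$. Changing basis by $Q_p$ and eliminating $M_{1,p}$ leaves
\[
N_p=\begin{pmatrix}M_{0,p}&B_p\\B_p^\top&X_p\end{pmatrix}.
\]
Modulo $p^\nu$, the matrix $X_p$ is the reduction of the symmetric matrix $X$ over $\Z/m\Z$ with entries
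\begin{align*}
X_{il}&=-g(u_i,u_l)+g(u_i,v_l)+g(v_i,u_l)-g(v_i,v_l)\qquad(i\neq l),\\
X_{ii}&=-\kappa-g(u_i,u_i)-g(v_i,v_i)+2g(u_i,v_i).
\end{align*}
Thus $\Cok M'$ and $\Cok N_p$ agree over $\Z_p$.

Among the entries on and above the diagonal of $X$, the value $g(u_i,u_l)$ with $i<l$ appears only in $X_{il}$, and $g(u_i,v_i)$ appears only in $X_{ii}$. By Lemma \ref{uniform}, up to a total variation error $o(1)$, we may therefore assume the following. Given the types, $X$ is uniform among symmetric matrices over $\Z/m\Z$, subject only to having diagonal $D$ modulo $2$ when $2\in P$. In particular, its reductions modulo the different $p^\nu$ are conditionally independent. By (F3) and Lemmas \ref{border} and \ref{fullrank},
\begin{equation}\label{conditional}
\Prob\big((\Cok M')_P\simeq(G,\delta)\bigm|\Gamma\big)=\prod_{p\in P}\mu_{p,k-\rho_p}(G_p,\delta_p)+O(2^{R-k})+o(1).
\end{equation}
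The implied constant depends only on $P$.

Now let $\Gamma$ be random. Whp $V_0$ is still connected in $\Gamma^{(k)}$. This is clear for $q\leq1/2$, since edges are only added. For $q>1/2$, both $\Gamma$ and $\Gamma^{(k)}$ are connected whp, the latter by Lemma \ref{shift}. Whp the other components are unchanged and contribute no $P$-torsion. So whp $(\Cok M')_P$ is the $P$-part of the sandpile group of $\Gamma^{(k)}$ with its pairing. Average \eqref{conditional} over $\Gamma$, and use Lemma \ref{shift} and Proposition \ref{tight}. This gives
\begin{align*}
\limsup_{n\to\infty}\big|\Prob\big((S_{\Gamma,P},\delta_{\Gamma,P})&\simeq(G,\delta)\big)-\mu_P(G,\delta)\big|\\
&\leq O(2^{-R})+O(2^{R-k})+\max_{0\leq r_p\leq R}\Big|\prod_{p\in P}\mu_{p,k-r_p}(G_p,\delta_p)-\mu_P(G,\delta)\Big|.
\end{align*}
Let $k\to\infty$, using Lemma \ref{ckl}, and then let $R\to\infty$.
\end{proof}

\section{The range is exact}\label{sharp}
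We no longer assume (3). When it fails, we will show that either the $p$-rank is zero whp, or small subgraphs give it a heavier tail than \eqref{tail} allows.

\begin{lemma}\label{plant}
Let $(F,A)$ be a pattern with $t$ vertices, $b$ edges, and $|A|=a$. Suppose that $d=O(\log n)$ and $\liminf n^ts^be^{-ad}>0$. Then there is $c>0$ such that, for every fixed $r\geq1$,
\[
\liminf_{n\to\infty}\Prob(\Lambda\text{ has }r\text{ vertex-disjoint occurrences of }(F,A))\geq(cr^{-t})^r.
\]
\end{lemma}
\begin{proof}
Choose $r$ disjoint blocks of $\lfloor n/r\rfloor$ vertices. Let $Y$ count the occurrences whose image lies in the first block. By \eqref{occ},
\[
\E Y=(1+o(1))r^{-t}n^{t-b}d^be^{-ad}.
\]
We estimate $\E Y^2$ by considering pairs $\varphi,\varphi'$ of occurrences. Pairs with disjoint images contribute at most $(1+o(1))(\E Y)^2$. If $\varphi(A)=\varphi'(A)$, then the images coincide, so these pairs contribute at most $t!\,\E Y$.

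In every other case, the union of the two copies of $F$ is a connected graph with $t'\geq t$ vertices and $b'$ edges. We have $b\leq b'\leq2b$, $t'-b'\leq t-b$, and $|\varphi(A)\cup\varphi'(A)|\geq a+1$. There are boundedly many shapes for such a pair. By \eqref{occ}, each shape contributes
\[
O\big(r^{-t'}n^{t'-b'}d^{b'}e^{-(a+1)d}\big)=O\big((1+d)^be^{-d}\,\E Y\big)=O(\E Y).
\]
So for large $n$ we have $\E Y^2\leq2(\E Y)^2+C\,\E Y$, with $C$ independent of $r$. Hence $\Prob(Y>0)\geq(\E Y)^2/\E Y^2\geq cr^{-t}$.

Now condition on the edges inside the blocks. The event that a given block contains an occurrence is decreasing in the remaining edges. By Harris's inequality, the conditional probability that every block contains one is at least the product of the $r$ conditional probabilities. Each factor depends only on the edges inside its own block, so the factors are independent. Taking expectations proves the lemma.
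\end{proof}

\begin{proof}[Proof that (2) implies (3) in Theorem \ref{main}]
Assume (2), and fix $p\in P$. Along every subsequence, the following two things are impossible.
\begin{enumerate}
\item[(a)] Whp $\rho_p(\Gamma)=0$.
\item[(b)] There are $c>0$ and $t$ with $\liminf\Prob(\rho_p(\Gamma)\geq r-2)\geq(cr^{-t})^r$ for all $r$.
\end{enumerate}
Indeed, (a) contradicts $\mu_p(0)<1$. Statement (b) contradicts \eqref{tail} for large $r$, since $r\log r=o(r^2)$. We pass to subsequences freely in what follows.

Suppose first that $nq$ does not tend to infinity. We may assume that $nq$ has a finite limit, so that $\Lambda=\Gamma$. If the limit is zero, then $\Gamma$ is a forest whp, and (a) holds. Otherwise, apply Lemma \ref{plant} to a cycle $F$ of length $2p$, with $A=V(F)$. Each occurrence is a component of $\Gamma$ with sandpile group $\Z/2p\Z$, so (b) holds. Hence $nq\to\infty$.

Next suppose that $n(1-q)-\tau_p(n)$ does not tend to infinity. We may assume that it is bounded above, and that $n\equiv\lambda\pmod p$ for a fixed $\lambda$. Then $\Lambda=\Gamma^c$, $d=n(1-q)=O(\log n)$, and $\Gamma$ is connected whp.

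Consider a pattern $(F,A)$ whose Laplacian has an eigenvector over $\F_p$ with eigenvalue $\lambda$, supported in $A$. For each occurrence, extending this vector by zero gives an eigenvector of $L_\Lambda$ with eigenvalue $\lambda$. So $r$ disjoint occurrences give an $r$-dimensional space of such vectors. By \eqref{complement}, those with coordinate sum zero lie in $\ker L_\Gamma$. Thus $\rho_p(\Gamma)\geq r-2$ when $\Gamma$ is connected. It follows that (b) holds if any such pattern satisfies the hypothesis of Lemma \ref{plant}.

If $d\to\infty$, take a $\lambda$-tree with support size $a=a_p(\lambda)$ and $b=b_p(\lambda)$ edges. Then $n^{b+1}s^be^{-ad}=nd^be^{-ad}$ is bounded away from zero by \eqref{threshold}, so (b) holds.

We may therefore assume that $d$ is bounded. Among the trees whose Laplacian has eigenvalue $\lambda$ over $\F_p$, let $F$ have the fewest vertices, say $t$, and take $A=V(F)$. If $nd^{t-1}$ is bounded away from zero along a subsequence, then Lemma \ref{plant} again gives (b).

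In the remaining case $nd^{t-1}\to0$. Then $t\geq2$, so $\lambda\neq0$ and $d\to0$. The expected number of $t$-vertex subtrees of $\Lambda$ is $O(nd^{t-1})$. So whp $\Lambda$ is a forest whose components all have fewer than $t$ vertices. By the choice of $F$, the matrix $nI-L_\Lambda$ is then invertible modulo $p$. Since $p\nmid n$, every $x\in\ker L_\Gamma$ over $\F_p$ is the sum of a constant and a kernel vector with coordinate sum zero. By \eqref{complement}, the latter vector is zero. So (a) holds. This final contradiction proves (3).
\end{proof}

\end{document}
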